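\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\ps#1#2{\langle #1,#2\rangle}
\def\bo{\partial^\circ\Omega}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Infinity Laplacian in arbitrary domains]{On the Serrin and Dirichlet problems for the inhomogeneous infinity Laplacian in arbitrary domains: Rigidity and sharp regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35N25; Secondary 35J94, 35B65}

\begin{abstract}
Let $\Omega$ be any bounded open subset of $\R^n$, and let $u$ solve $-\Delta_\infty u=1$ in $\Omega$, $u=0$ on $\partial\Omega$. We prove that $|\nabla u|=a$ on $\partial\Omega$ if and only if $\Omega$ is of class $C^1$, has inradius $a^3/3$, and its cut locus and high ridge coincide. This settles a problem of Crasta and Fragal\`a, who treated convex sets. In every dimension, the $C^2$ domains with this property are tubes around closed submanifolds, so the contractible ones are balls. We also characterize the open sets on which $u$ merely has constant boundary slope, and show that rigidity can fail for them. Finally, we prove the optimal regularity $u\in C^{1,1/3}_{\rm loc}$ in convex domains, and we show that in any domain a gradient with modulus of continuity $o(r^{1/3})$ away from the high ridge forces cut locus and high ridge to coincide.
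\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem.}
Let $\Delta_\infty u=\ps{\nabla^2u\,\nabla u}{\nabla u}$. By a theorem of Lu and Wang \cite{LW}, on every bounded open set $\Omega\subset\R^n$ the problem
\begin{equation}\label{D}
\begin{cases}-\Delta_\infty u=1&\text{in }\Omega\\ u=0&\text{on }\partial\Omega\end{cases}
\end{equation}
has a unique viscosity solution. Buttazzo and Kawohl \cite{BK} asked for which sets one can also solve, for some $a>0$,
\begin{equation}\label{S}
\begin{cases}-\Delta_\infty u=1&\text{in }\Omega\\ u=0&\text{on }\partial\Omega\\ |\nabla u|=a&\text{on }\partial\Omega.\end{cases}
\end{equation}
For the Laplacian, Serrin's theorem \cite{Se} leaves only the ball. Here there are other examples. The solution of \eqref{D} is a function of the distance to the boundary exactly when the cut locus and the high ridge of $\Omega$ coincide \cite{BK,CFc}, as they do for an annulus or a stadium. We call such sets \emph{stadium-like}.

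Crasta and Fragal\`a \cite[Section 5]{CFd} proved that \eqref{S} is solvable only in stadium-like sets, assuming that $\Omega$ is convex, satisfies an interior sphere condition, and contains a ball touching $\partial\Omega$ at two antipodal points. They conjectured that neither convexity nor the touching ball is needed. In \cite{CFs} they removed every geometric assumption except convexity, and posed the non-convex case as an open problem. To our knowledge this is the best result so far. Both proofs follow a $P$-function (see also \cite{FGK}) along the gradient flow of $u$, and convexity supplies the regularity that this requires. The shape of stadium-like sets is described in \cite{CFb} in the plane and for convex sets of class $C^2$; the non-convex case in higher dimensions is left open there.

As for regularity, the solution of \eqref{D} is everywhere differentiable \cite{Lind}. In convex domains it is of class $C^1$ \cite{CFd,CFs}, and \cite{CFd} indicates $C^{1,1/3}$ as the expected optimal class. For infinity harmonic functions, Xu \cite{Xu} has recently proved $C^{1,1/3}$ regularity in the plane, and the preprint \cite{OAI} gives $C^{1,\alpha}$ estimates in higher dimensions with a non-explicit $\alpha$. The latter extend to \eqref{D} by adding a variable. Wang and Jiang \cite{WJ} reach the exponent $1/3$ for the inhomogeneous equation under an a priori curvature condition on the level sets.

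We address two questions.

\smallskip
(i) \emph{About problem \eqref{S}}: which bounded open sets admit a solution, and when must they be balls?

\smallskip
(ii) \emph{About problem \eqref{D}}: is the exponent $1/3$ attained, and in which sets can it be exceeded away from the maximum points of $u$?

\subsection{Outline of the results.}
In Section \ref{secslope} we show that, in any bounded open set, the slope of $u$ at a boundary point is maximal exactly when that point lies on a largest inscribed ball (Theorem \ref{t:slope}). The proof is a local comparison with a radial solution centered at the boundary point, and uses neither a gradient flow nor any regularity of $u$.

In Section \ref{secserrin} we deduce the conjecture: problem \eqref{S} is solvable if and only if $\Omega$ is a stadium-like set of class $C^1$ with inradius $a^3/3$ (Theorem \ref{t:serrin}). No a priori assumption is made on $\Omega$. If $\Omega$ is convex or of class $C^1$, a constant boundary slope is enough (Corollary \ref{c:slope}). For general sets this stronger statement is false: the union of two overlapping balls is a counterexample (Proposition \ref{p:balls}).

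In Section \ref{sectubes} we prove that the admissible $C^2$ domains are tubes around closed submanifolds (Theorem \ref{t:tubes}). Hence, in every dimension, Serrin's conclusion holds for contractible $C^2$ domains (Corollary \ref{c:ball}).

The last two sections concern question (ii). In convex domains we obtain a dimension-free interior $C^{1,1/3}$ estimate (Theorem \ref{t:reg}). In arbitrary domains, any improvement on the exponent $1/3$ away from the high ridge forces $\Omega$ to be stadium-like (Theorem \ref{t:thr}). In \cite[Section 6]{CFd} this conclusion required $C^{1,1}$ regularity and all the geometric assumptions recalled above. We do not prove $C^{1,1/3}$ regularity in non-convex domains, or up to the boundary.

\subsection{Some preliminary notions.}
Throughout, $n\ge2$, the set $\Omega\subset\R^n$ is nonempty, open and bounded, and $u\in C(\overline\Omega)$ is the solution of \eqref{D}. We write $d$ for the distance to $\partial\Omega$ and $\rho=\max_{\overline\Omega}d$. The \emph{high ridge} is $M=\{x\in\Omega: d(x)=\rho\}$, and $d_M$ is the distance to $M$. The \emph{cut locus} is the closure of the set of points of $\Omega$ where $d$ is not differentiable. Recall that the distance to a closed set is differentiable at a point outside the set if and only if that point has a unique nearest point in it. We set
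\[
c_0=\frac{3^{4/3}}4,\qquad g_R(t)=c_0\big[R^{4/3}-(R-t)^{4/3}\big],\qquad \phi_\Omega=g_\rho\circ d,\qquad \mu=c_0\rho^{4/3},
\]
and $a_\Omega=g_\rho'(0)=(3\rho)^{1/3}$.

We use the comparison principle of \cite[Theorem 3]{LW}: \emph{if $U$ is open and bounded, $v,w\in C(\overline U)$ are a viscosity subsolution and a viscosity supersolution of $-\Delta_\infty u=1$ in $U$, and $v\le w$ on $\partial U$, then $v\le w$ in $U$.} Our barriers are
\begin{equation}\label{rad}
\lambda-c_0(b+|x-z|)^{4/3}\quad(\lambda\in\R,\ b\ge0)\qquad\text{and}\qquad g_R(|x-z|).
\end{equation}
The first is a classical solution for $x\ne z$, and for $b=0$ a viscosity solution in $\R^n$. The second is a classical solution for $0<|x-z|<R$. Comparison with $0$ in $\Omega$, and then with the first barrier in $B_{d(x)}(x)$, gives
\begin{equation}\label{pos}
u\ge c_0d^{4/3}>0\qquad\text{in }\Omega.
\end{equation}

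A unit vector $\nu$ is an \emph{inner normal} at $y\in\partial\Omega$ if $B_r(y+r\nu)\subset\Omega$ for some $r>0$. Let $\bo$ be the set of boundary points with at least one inner normal. It contains the nearest boundary points of every $x\in\Omega$, so it is dense in $\partial\Omega$.

\begin{definition}\label{d:sol}
Problem \eqref{S} \emph{admits a solution} if for every $y\in\bo$ there is $p\in\R^n$, with $|p|=a$, such that $u(x)=\ps p{x-y}+o(|x-y|)$ as $x\to y$ within any ball $B\subset\Omega$ with $y\in\partial B$.
\end{definition}

This holds in particular under the requirement of \cite{CFd,CFs}, namely that $u$ be $C^1$ up to the boundary with $|\nabla u|=a$ there.

Since $d$ is $1$-Lipschitz, $d+d_M\ge\rho$ in $\overline\Omega$. Stadium-like sets are the case of equality.

\begin{lemma}\label{l:stad}
The following are equivalent:
\begin{itemize}
\item[(i)] $\Omega$ is stadium-like;
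\item[(ii)] there is $v\in C(\overline\Omega)\cap C^1(\Omega\setminus M)$ with $v=0$ on $\partial\Omega$, $v=\rho$ on $M$, and $|\nabla v|\ge1$ in $\Omega\setminus M$;
\item[(iii)] $d+d_M=\rho$ in $\Omega$.
\end{itemize}
In this case $\Omega=\{d_M<\rho\}$ and $\partial\Omega=\{d_M=\rho\}$.
\end{lemma}

\begin{proof}
If (i) holds, the nearest boundary point is unique, hence continuous, in $\Omega\setminus M$. So $v=d$ satisfies (ii).

Assume (ii), and take a maximal integral curve of $\nabla v/|\nabla v|$ through $x\in\Omega\setminus M$, given by Peano's theorem. Along it $v$ increases at rate at least $1$. So the curve has finite length, and its endpoints lie in $\partial\Omega\cup M$. It must then start on $\partial\Omega$, end on $M$, and have length at most $\rho$. This gives (iii).

Assume (iii). Let $y\in\partial\Omega$ and $z\in M$ be nearest points to $x\in\Omega\setminus M$. Then $\rho\le|y-z|\le|y-x|+|x-z|=\rho$, so $x\in[y,z]$ and each of $y,z$ determines the other. Both are therefore unique, and $d$ is differentiable at $x$. It is not differentiable on $M$, since $|\nabla d|=1$ wherever the gradient exists. This gives (i). The last assertion follows from (iii), because $B_\rho(z)\subset\Omega$ for $z\in M$.
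\end{proof}

\section{The slope of solutions at the boundary}\label{secslope}

For $y\in\partial\Omega$, define the \emph{slope}
\[
s(y)=\limsup_{\Omega\ni x\to y}\frac{u(x)}{|x-y|}.
\]

\begin{theorem}\label{t:slope}
In every bounded open set,
\begin{equation}\label{sand}
\mu-c_0d_M^{4/3}\le u\le\phi_\Omega .
\end{equation}
Moreover $s(y)\le a_\Omega$ for all $y\in\partial\Omega$, with equality if and only if $d_M(y)=\rho$.
\end{theorem}

The upper bound in \eqref{sand} is due to \cite{CFs}, where $\phi_\Omega$ is shown to be a supersolution. The new point is the case of equality for the slope. We first draw a consequence.

\begin{corollary}\label{c:slope}
The slope is constant on $\partial\Omega$ (equivalently, on $\bo$) if and only if $d_M=\rho$ on $\partial\Omega$. If no boundary point has two inner normals, in particular if $\Omega$ is convex or of class $C^1$, this happens if and only if $\Omega$ is stadium-like.
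\end{corollary}

\begin{proof}
Some point of $\bo$ is at distance $\rho$ from $M$, so the constant can only be $a_\Omega$. The first claim follows from Theorem \ref{t:slope} and the density of $\bo$.

Suppose that $d_M=\rho$ on $\partial\Omega$ and that inner normals are unique. Let $x\in\Omega$, let $y$ be a nearest boundary point, and let $z\in M$ satisfy $|z-y|=\rho$. Both $x-y$ and $z-y$ point along an inner normal at $y$. Hence $x\in[y,z]$ and $d(x)+d_M(x)\le\rho$. Lemma \ref{l:stad} gives the conclusion, as well as the converse.
\end{proof}

Theorem \ref{t:slope} rests on an inhomogeneous form of the comparison with cones of \cite{CEG}.

\begin{lemma}\label{l:bar}
Let $y\in\partial\Omega$ and $R>0$. If $u\le c_0R^{4/3}$ in $U=\Omega\cap B_R(y)$, then $u(x)\le g_R(|x-y|)$ in $U$. In particular $s(y)\le(3R)^{1/3}$.
\end{lemma}

\begin{proof}
Since $y\notin U$, the barrier is a classical solution in $U$. At a point of $\partial U$, either $u=0$ or the barrier equals $c_0R^{4/3}$. The comparison principle applies.
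\end{proof}

\begin{proof}[Proof of Theorem \ref{t:slope}]
For $z\in M$, comparison gives $u\ge\mu-c_0|x-z|^{4/3}$ in $B_\rho(z)$. In the rest of $\Omega$ this inequality is trivial. This proves the lower bound.

Write $\max u=c_0R^{4/3}$, so that $R\ge\rho$. Lemma \ref{l:bar} applies at every boundary point and yields $u\le g_R(d)<\max u$ wherever $d<R$. Thus $d\ge R$ at a maximum point, and $R=\rho$. This proves the upper bound and $s\le a_\Omega$. It also shows that $u=\mu$ on $M$ and $u<\mu$ elsewhere.

If $y\in\partial\Omega$ and $z\in M$ satisfy $|y-z|=\rho$, the two bounds agree on $[y,z]$:
\begin{equation}\label{seg}
u(x)=g_\rho(|x-y|)=\mu-c_0|x-z|^{4/3}\qquad\forall x\in[y,z].
\end{equation}
Hence $s(y)=a_\Omega$. If instead $d_M(y)>\rho$, the compact set $\overline\Omega\cap\overline B_\rho(y)$ does not meet $M$. The maximum of $u$ on it is then $c_0R^{4/3}$ for some $R\in(0,\rho)$. Lemma \ref{l:bar} gives $s(y)\le(3R)^{1/3}<a_\Omega$.
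\end{proof}

\section{Geometric results for Serrin's problem}\label{secserrin}

\begin{theorem}\label{t:serrin}
Let $\Omega$ be any nonempty bounded open set, and let $a>0$. Problem \eqref{S} admits a solution if and only if $\Omega$ is stadium-like, is of class $C^1$, and has inradius $\rho=a^3/3$. In this case $u=\phi_\Omega\in C^1(\overline\Omega)$.
\end{theorem}

\begin{proof}
Assume that a solution exists. Let $\nu$ be an inner normal at $y\in\bo$, and let $p$ be as in Definition \ref{d:sol}. Since $u>0$, we have $\ps pe\ge0$ whenever $\ps\nu e>0$. Hence $p=a\nu$. So the inner normal is unique, and $s(y)\ge a$. Choosing $y$ as in \eqref{seg} shows that $a=a_\Omega$. By Theorem \ref{t:slope}, $s=a_\Omega$ on $\bo$, and by Corollary \ref{c:slope}, $\Omega$ is stadium-like.

We show that $\Omega=\{d_M<\rho\}$ is of class $C^1$. Any nearest point in $M$ to $y\in\partial\Omega$ determines an inner normal at $y$. It is therefore unique, and depends continuously on $y$. Thus $d_M$ is differentiable at $y$, with gradient $-\nu(y)$, and $\nu$ is continuous on $\partial\Omega$. Fix $y_0\in\partial\Omega$ and put $e=\nu(y_0)$. By compactness, all nearest points in $M$ to points near $y_0$ are close to $y_0+\rho e$. Hence $|\nabla d_M+e|\le\frac12$ a.e.\ near $y_0$, and $\Omega$ is locally the epigraph, in the direction $e$, of a Lipschitz function. This function is everywhere differentiable, with gradient determined continuously by $\nu$. So it is of class $C^1$.

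Conversely, let $\Omega$ be stadium-like and of class $C^1$ (this direction is known, see \cite{CFc}). By Lemma \ref{l:stad} the two bounds in \eqref{sand} coincide, so $u=\phi_\Omega$. Then $\nabla u(x)=g_\rho'(d(x))\nu(y)$, where $y$ is a nearest boundary point to $x$. This field extends continuously to $\overline\Omega$, and equals $a_\Omega\nu$ on $\partial\Omega$.
\end{proof}

\begin{remark}
Consider the normalized equation $-|\nabla u|^{-2}\Delta_\infty u=1$, whose Serrin problem was solved for convex sets in \cite{CFs}. It obeys the same comparison principle \cite{AS}, and has the radial solutions \eqref{rad} with $t^2/2$ in place of $c_0t^{4/3}$. Nothing else about the equation was used above. So Theorems \ref{t:slope} and \ref{t:serrin} and Corollary \ref{c:slope} hold for it, with $g_R(t)=Rt-t^2/2$, $\mu=\rho^2/2$ and $a_\Omega=\rho$.
\end{remark}

For the Laplacian, Serrin's theorem survives in rough domains when the Neumann condition is understood as a limit from inside \cite{GL}. For the infinity Laplacian the differentiability in Definition \ref{d:sol} cannot be dropped.

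\begin{proposition}\label{p:balls}
Let $\Omega=B_1(z_+)\cup B_1(z_-)$, where $z_\pm=\pm\beta e_1$ and $0<\beta<1$, and let $\Gamma=\partial B_1(z_+)\cap\partial B_1(z_-)$. Then $\Omega$ is not stadium-like. Nevertheless, with $a=3^{1/3}$, we have $s=a$ on $\partial\Omega$, $|\nabla u|=a$ classically on $\partial\Omega\setminus\Gamma$, and
\[
u(x)/d(x)\to a\qquad\text{uniformly as }d(x)\to0 .
\]
\end{proposition}

\begin{proof}
For $y\in\Gamma$ let $T_y=\conv\{y,z_+,z_-\}$. If $\zeta\notin\Omega$, the affine function $x\mapsto|x-\zeta|^2-|x-y|^2$ is nonnegative at the vertices of $T_y$. Hence $d(x)=|x-y|$ on $T_y$. If $x\in\Omega$ lies in no $T_y$ and $\pm x_1\ge0$, the radius of $B_1(z_\pm)$ through $x$ ends on $\partial\Omega$, so $d(x)=1-|x-z_\pm|$. It follows that $\rho=1$ and $M=\{z_+,z_-\}$. At the origin $d+d_M=\sqrt{1-\beta^2}+\beta>1$, so $\Omega$ is not stadium-like. Theorem \ref{t:slope} gives $s=a$, $u\le ad$, and $u=g_1(d)$ outside the triangles. It remains to bound $u/d$ from below in $T_y$.

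Cones are subsolutions away from their vertex. Comparison in $B_{d(x)}(x)\setminus\{x\}$ therefore gives $u(x')\ge u(x)\big(1-|x-x'|/d(x)\big)$ in that ball. Consequently, along any smooth curve in $\Omega$, the variation of $\log u$ is at most the integral of $1/d$ with respect to arc length.

Use polar coordinates $(r,\theta)$ in $T_y$, centered at $y$, with $\theta\in[0,\pi)$ measured from $[y,z_+]$. Let $x=(r,\theta)$ with $r<1-\beta^2$, and put $L=\frac12\log(1/r)$. The spiral $t\mapsto(re^t,\theta(1-t/L))$, $0\le t\le L$, stays in $T_y$. It joins $x$ to the point of $[y,z_+]$ at distance $\sqrt r$ from $y$, where $u=g_1(\sqrt r)$ by \eqref{seg}. The integral of $1/d$ along it is $\sqrt{L^2+\theta^2}\le L+\pi^2/(2L)$. Therefore
\[
\frac{u(x)}{d(x)}\ge\frac{g_1(\sqrt r)}{\sqrt r}\,e^{-\pi^2/(2L)}\longrightarrow a\qquad\text{as }r\to0.\qedhere
\]
\end{proof}

\section{Serrin's problem in domains of class $C^2$}\label{sectubes}

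The \emph{reach} of a closed set $S$ is the supremum of the radii $r$ such that every point at distance less than $r$ from $S$ has a unique nearest point in $S$.

\begin{theorem}\label{t:tubes}
Let $\Omega$ be connected and of class $C^2$. Problem \eqref{S} admits a solution if and only if $\Omega=\{x:\operatorname{dist}(x,S)<a^3/3\}$, where $S$ is a compact connected $C^2$ submanifold without boundary, of dimension $k\in\{0,\dots,n-1\}$ and with reach greater than $a^3/3$.
\end{theorem}

\begin{corollary}\label{c:ball}
If $\Omega$ is contractible and of class $C^2$, and \eqref{S} admits a solution, then $\Omega$ is a ball.
\end{corollary}

\begin{proof}
The nearest point projection makes $S$ a deformation retract of $\Omega$. Since $H_k(S;\mathbb Z_2)\ne0$, we must have $k=0$.
\end{proof}

For a closed set $S$ and $z\in S$, let $T_z$ be the cone of all limits of $\lambda_j(z_j-z)$, with $\lambda_j\ge0$ and $S\ni z_j\to z$. Let $N_z=\{v:\ps v\tau\le0\ \forall\tau\in T_z\}$. We use a result of Federer \cite[Theorem 4.8(12)]{Fed}: \emph{if $S$ has reach greater than $r>0$, a unit vector $e$ belongs to $N_z$ if and only if $\operatorname{dist}(z+re,S)=r$.}

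\begin{proof}[Proof of Theorem \ref{t:tubes}]
If $\Omega$ is such a tube, Federer's result gives $d=a^3/3-\operatorname{dist}(\cdot,S)$ in $\Omega$. Then $M=S$, and Lemma \ref{l:stad} and Theorem \ref{t:serrin} apply.

Conversely, assume that \eqref{S} admits a solution. Then $\Omega=\{d_M<\rho\}$ with $\rho=a^3/3$, and $\pi(y)=y+\rho\nu(y)$ is a $C^1$ map from $\partial\Omega$ onto $M$. We saw in Lemma \ref{l:stad} and Theorem \ref{t:serrin} that points of $\overline\Omega$ have a unique nearest point in $M$. If $x\notin\Omega$, its nearest points in $M$ are the images under $\pi$ of its nearest points in $\partial\Omega$. The latter are unique for $x$ close to $\partial\Omega$, since $\Omega$ is $C^2$. Hence $M$ has reach greater than $\rho$. It is connected, being a retract of $\Omega$. With $S=M$, for $z\in M$ and $|e|=1$ we get
\begin{equation}\label{nor}
e\in N_z\iff z+\rho e\in\partial\Omega .
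\end{equation}
Call $y\in\partial\Omega$ \emph{two-sided} if $y+2\rho\nu(y)\in\partial\Omega$.

\smallskip
\textsl{Step 1. Each fiber $\pi^{-1}(z)$ contains a two-sided point.}
The origin lies in the convex hull of the unit vectors in \eqref{nor}. Otherwise some $v$ would have negative scalar product with all of them, and $d(z+tv)>\rho$ for small $t>0$. So the convex cone $N_z$ contains a pair of unit vectors $\pm e$, and $z+\rho e$ is two-sided.

\smallskip
\textsl{Step 2. If $y$ is two-sided, each eigenvalue of $D\pi(y)$ is either $0$ or at least $\frac12$, and $T_{\pi(y)}$ is the range of $D\pi(y)$.}
Assume $\pi(y)=0$ and $y=\rho e$. Since $\pm e\in N_0$, we have $T_0\subset e^\perp$. Since $-\rho e\in\partial\Omega$,
\begin{equation}\label{opp}
|\zeta|^2+2\rho\ps\zeta e\ge0\qquad\forall\zeta\in M.
\end{equation}
The differential $D\pi(y)$ is a symmetric endomorphism of $e^\perp$. Let $\eta$ be a unit eigenvector, with eigenvalue $\lambda=1-\rho\kappa$, where $\kappa$ is the corresponding principal curvature. The normal section of $\partial\Omega$ in the direction $\eta$ satisfies
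\[
y(t)=t\eta+\big(\rho-\tfrac\kappa2t^2+o(t^2)\big)e,\qquad \nu(y(t))=-e-\kappa t\eta+o(t).
\]
Thus $\rho^2\le|y(t)|^2=\rho^2+\lambda t^2+o(t^2)$, and $\lambda\ge0$. As $\nu$ has unit length, $\ps{\nu(y(t))}e=-1+\frac12\kappa^2t^2+o(t^2)$. So $\zeta=\pi(y(t))$ satisfies $|\zeta|^2=\lambda^2t^2+o(t^2)$ and $\ps\zeta e=-\frac12\kappa\lambda t^2+o(t^2)$. Now \eqref{opp} gives $\lambda(2\lambda-1)\ge0$, which is the first claim.

Suppose $\lambda=0$. For $\zeta\in M$, add \eqref{opp} to the inequality $|\zeta-y(t)|^2\ge\rho^2$. This yields
\[
t\ps\zeta\eta\le|\zeta|^2+O(t^2|\zeta|)+o(t^2).
\]
Let $\zeta\to0$ with $\zeta/|\zeta|\to\tau$, and take $t=\Lambda|\zeta|$. We find $\Lambda\ps\tau\eta\le1$ for every $\Lambda\in\R$, so $\tau\perp\eta$. Hence $T_0$ is orthogonal to the kernel of $D\pi(y)$, and is contained in its range. The opposite inclusion holds because $\pi$ takes values in $M$.

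\smallskip
\textsl{Step 3. $M$ is a $C^2$ manifold.}
By Steps 1 and 2, every $T_z$ is a linear space. So $N_z=T_z^\perp$, and by \eqref{nor} every boundary point is two-sided. The gap in the eigenvalues and the continuity of $D\pi$ imply that the rank of $D\pi$ is locally constant.

Fix $z=\pi(y)$. By the constant rank theorem, $\pi$ maps a neighborhood of $y$ submersively onto a $C^1$ manifold $\Gamma\subset M$ of dimension $k\le n-1$. Its tangent space at each $\zeta\in\Gamma$ is $T_\zeta$. Suppose that some $\zeta\in M\setminus\Gamma$ is very close to $z$, and let $\zeta'$ be a nearest point to it in $\Gamma$. Then $e=(\zeta-\zeta')/|\zeta-\zeta'|$ belongs to $N_{\zeta'}$. The boundary point $\zeta'+\rho e$ is at distance less than $\rho$ from $\zeta$, which is impossible. So $M=\Gamma$ near $z$.

Finally, let $e\in N_z$ be a unit vector. The submersion $\pi$ has a local $C^1$ section $\sigma$ with $\sigma(z)=z+\rho e$, and $-\nu\circ\sigma$ is a $C^1$ normal field on $M$ extending $e$. Letting $e$ run through a basis of $N_z$, we see that the tangent space of $M$ is a $C^1$ function of the point. Hence $M$ is of class $C^2$.
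\end{proof}

\section{$C^{1,1/3}$ regularity of solutions in convex domains}\label{secreg}

\begin{theorem}\label{t:reg}
If $\Omega$ is convex, then $u\in C^{1,1/3}_{\rm loc}(\Omega)$. More precisely, there is an absolute constant $C$ such that, for $x\in\Omega$ and $|x'-x|\le d(x)/32$,
\[
|\nabla u(x')-\nabla u(x)|\le C\,\frac{u(x)}{d(x)}\Big(\frac{|x'-x|}{d(x)}\Big)^{1/3}.
\]
\end{theorem}

By \eqref{seg}, the exponent cannot be improved in any domain. The proof uses \cite[Theorem 1]{CFd}: \emph{if $\Omega$ is convex and satisfies an interior sphere condition, then $u^{3/4}$ is concave.} In \cite[Section 3]{CFd}, corners of the graph are excluded by fitting a parabola into them. The next lemma makes this idea quantitative.

\begin{lemma}\label{l:wedge}
Let $w$ be concave and $L$-Lipschitz in $B_{2R}(x_0)$, and let $-\Delta_\infty w\le\Lambda$ there in the viscosity sense, with $\Lambda\ge0$. Let $0<r\le R/8$ and $|x_1-x_0|\le r$. If $p_0,p_1$ are supergradients of $w$ at $x_0,x_1$, then
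\[
|p_1-p_0|\le16\,(\Lambda+L^3/R)^{1/3}\,r^{1/3}.
\]
\end{lemma}

\begin{proof}
Assume $x_0=0$, $w(0)=0$, and $p_1-p_0=\delta e$ with $|e|=1$ and $0<\delta\le2L$. Write $x=te+x^\perp$ with $x^\perp\perp e$. By concavity,
\[
w(x)\le\ps{p_0}x,\qquad w(x)\le\ps{p_0}{x_1}+\ps{p_1}{x-x_1}\le\ps{p_1}x+\delta r .
\]
Choose $q\in\{p_0+\frac14\delta e,\ p_0+\frac34\delta e\}$ with $|\ps qe|\ge\delta/4$. Then $w(x)\le\ps qx+\delta r-\delta|t|/4$. On the cylinder $Z=\{|t|\le8r,\ |x^\perp|\le R\}\subset B_{2R}(0)$, the function
\[
\varphi(x)=\ps qx-\frac{\delta}{128r}\,t^2+\frac{2\delta r}{R^2}\,|x^\perp|^2
\]
satisfies
\[
w-\varphi\le\delta r-\frac3{16}\delta|t|-\frac{2\delta r}{R^2}|x^\perp|^2 .
\]
So $w-\varphi$ is negative on $\partial Z$. Since it vanishes at $0$, it has an interior maximum point. There $p=\nabla\varphi$ satisfies $|p|\le L$ and $|\ps pe|\ge\delta/4-\delta/8$. Hence
\[
\Lambda\ge-\Delta_\infty\varphi=\frac\delta{64r}\ps pe^2-\frac{4\delta r}{R^2}|p^\perp|^2\ge\frac{\delta^3}{16^3\,r}-\frac{L^3}R.\qedhere
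\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reg}]
As in \cite{CFs}, let $u_\varepsilon$ solve \eqref{D} in $\Omega+B_\varepsilon(0)$, a convex set with an interior sphere condition. By \eqref{sand} and comparison, $0\le u_\varepsilon-u\le g_{\rho+\varepsilon}(\varepsilon)$ in $\Omega$, and this bound tends to $0$. So $w=u^{3/4}$ is concave in $\Omega$. It is a positive viscosity solution of
\[
-w\,\Delta_\infty w=\tfrac13|\nabla w|^4+\tfrac{27}{64}.
\]
Fix $x\in\Omega$, and put $D=d(x)$ and $w_0=w(x)$. Concavity and positivity in $B_D(x)$ imply that, in $B_{D/2}(x)$, we have $w_0/2\le w\le3w_0/2$ and $w$ is Lipschitz with constant $L=3w_0/D$. By \eqref{pos} and $c_0>1$, we have $L\ge3$. Hence $-\Delta_\infty w\le2L^4/w_0=6L^3/D$ in $B_{D/2}(x)$.

Apply Lemma \ref{l:wedge} with $R=D/4$. Taking $x_1=x_0=x$ and letting $r\to0$ shows that $w$ is differentiable at $x$, which is arbitrary. Taking $x_1=x'$ then gives
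\[
|\nabla w(x')-\nabla w(x)|\le16\,L\,\big(10\,|x'-x|/D\big)^{1/3}.
\]
The theorem follows, because $\nabla u=\frac43w^{1/3}\nabla w$ and $|w(x')^{1/3}-w_0^{1/3}|\le Cw_0^{1/3}|x'-x|/D$.
\end{proof}

\section{Regularity thresholds for the Dirichlet problem}\label{secthr}

\begin{theorem}\label{t:thr}
For any bounded open set $\Omega$ the following are equivalent:
\begin{itemize}
\item[(i)] $\Omega$ is stadium-like;
\item[(ii)] $u\in C^{1,1}_{\rm loc}(\Omega\setminus M)$;
\item[(iii)] $u\in C^1(\Omega\setminus M)$, and $|\nabla u(x)-\nabla u(x')|=o(|x-x'|^{1/3})$ as $|x-x'|\to0$, uniformly on compact subsets of $\Omega\setminus M$.
\end{itemize}
\end{theorem}

Together with Theorem \ref{t:reg}, this shows that in every convex domain that is not stadium-like, such as a non-circular ellipse, the exponent $1/3$ is exact even away from $M$.

The proof uses the function $P=\frac14|\nabla u|^4+u$ of \cite{FGK,CFd}. We cannot differentiate it, so we replace $|\nabla u|$ by a slope at finite scale, in the spirit of \cite{CEG,AS}. For $\overline B_\ell(x)\subset\Omega$, set
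\[
m_\ell(x)=\min_{\overline B_\ell(x)}u,\qquad S_\ell(x)=\frac{u(x)-m_\ell(x)}\ell,\qquad P_\ell=\frac14S_\ell^4+u,
\]
and let $x^-$ be any point where the minimum is attained. Put $\xi=\nabla u/|\nabla u|$ where $\nabla u\ne0$.

\begin{lemma}\label{l:min}
Let $u$ be $C^1$ near $\overline B_\ell(x)\subset\Omega$. Then $\ell S_\ell(x)\ge c_0\ell^{4/3}$, so there is a unique $b=b_\ell(x)\ge0$ such that $\ell S_\ell(x)=c_0[(b+\ell)^{4/3}-b^{4/3}]$. Moreover,
\[
|\nabla u(x)|^3\le3b,\qquad|\nabla u(x^-)|^3\ge3(b+\ell),\qquad x^-=x-\ell\,\xi(x^-).
\]
\end{lemma}

\begin{proof}
The first claim follows by comparison with $m_\ell(x)+c_0(\ell^{4/3}-|\cdot-x|^{4/3})$ in $B_\ell(x)$. Comparison in $B_\ell(x)\setminus\{x\}$ then gives
\[
u(x')\ge u(x)-c_0\big[(b+|x'-x|)^{4/3}-b^{4/3}\big]\qquad\forall x'\in\overline B_\ell(x).
\]
This forces $x^-\in\partial B_\ell(x)$, and equality holds at $x$ and at $x^-$. Comparing radial derivatives at these two points gives the two inequalities. Finally, $\nabla u(x^-)$ points towards $x$ by the Lagrange multiplier rule.
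\end{proof}

\begin{proof}[Proof of Theorem \ref{t:thr}]
If (i) holds, then $d=\rho-d_M$ is both locally semiconcave and locally semiconvex in $\Omega\setminus M$. It is thus of class $C^{1,1}_{\rm loc}$ there \cite[Corollary 3.3.8]{CaSi}, and so is $u=g_\rho(d)$. Clearly (ii) implies (iii).

Assume (iii). At a critical point $x\in\Omega\setminus M$ we would have $\ell S_\ell(x)=o(\ell^{4/3})$, contradicting Lemma \ref{l:min}. So $\nabla u\ne0$ in $\Omega\setminus M$. From now on we work in a fixed compact subset of $\Omega\setminus M$, on which all error terms are uniform as $\ell\to0$. There $S_\ell\to|\nabla u|$ uniformly, and we can choose $\omega=\omega(\ell)\in(0,1]$, tending to $0$, such that
\begin{equation}\label{mod}
|\nabla u(x)-\nabla u(x')|+|\xi(x)-\xi(x')|\le\omega\,|x-x'|^{1/3}\qquad\text{for }|x-x'|\le4\ell .
\end{equation}
Put $h=(\omega\ell)^{3/2}=o(\ell)$.

\smallskip
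\textsl{Step 1. $P_\ell(x)\le P_\ell(x^-)+O(\ell^2)$.}
We have $S_\ell=\ell^{-1}\int_0^\ell(3(b_\ell+r))^{1/3}\,dr$. Hence $b_\ell$ is bounded and bounded away from $0$, and the midpoint rule gives $S_\ell^3=3b_\ell+\frac32\ell+O(\ell^2)$. Lemma \ref{l:min}, applied at $x$ and at $x^-$, gives $b_\ell(x^-)\ge b_\ell(x)+\ell$. So $S_\ell(x^-)^3\ge S_\ell(x)^3+3\ell-O(\ell^2)$. By convexity of $t\mapsto t^{4/3}$,
\[
\tfrac14S_\ell(x^-)^4\ge\tfrac14S_\ell(x)^4+\ell S_\ell(x)-O(\ell^2).
\]
Since $\ell S_\ell(x)=u(x)-u(x^-)$, the claim follows.

\smallskip
\textsl{Step 2. If $|k|\le h$, then $S_\ell(z+k)+S_\ell(z-k)-2S_\ell(z)\le o(\ell)$.}
Let $x_\pm=(z\pm k)^-$, so that $|x_+-x_-|\le4\ell$. Lemma \ref{l:min} and \eqref{mod} give
\[
|x_+-x_-|\le2h+h^{2/3}|x_+-x_-|^{1/3},
\]
whence $|x_+-x_-|\le4h$. By \eqref{mod}, second differences of $u$ with increment at most $2h$ are $O(\omega h^{4/3})=o(\ell^2)$. The midpoint $\bar x$ of $x_+$ and $x_-$ lies in $\overline B_\ell(z)$. Therefore
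\[
2m_\ell(z)\le2u(\bar x)\le m_\ell(z+k)+m_\ell(z-k)+o(\ell^2).
\]
Also $u(z+k)+u(z-k)-2u(z)=o(\ell^2)$. Adding these relations and dividing by $\ell$ proves the claim.

\smallskip
\textsl{Step 3. $P\ge\mu$ in $\Omega\setminus M$.}
Suppose $P(x_0)<\mu$. Choose $\eta>0$ and $\lambda$ such that $F=P+\eta\log(\mu/u)$ satisfies $F(x_0)<\lambda<\mu$. On $Q=\{x\in\Omega\setminus M:F(x)\le\lambda\}$ we have $\mu e^{-\lambda/\eta}\le u\le\lambda$, so $Q$ is compact. Let $Q'\subset\Omega\setminus M$ be a compact neighborhood of $Q$, and let $z=z_\ell$ minimize $F_\ell=P_\ell+\eta\log(\mu/u)$ over $Q'$. Since $F_\ell\to F$ uniformly on $Q'$, for small $\ell$ we have $z\in Q$ and $\overline B_{2\ell}(z)\subset Q'$.

Put $y=z+\ell\xi(z)$ and $k=y^--z$, so that $|k|\le2\ell$. By Lemma \ref{l:min}, $k=\ell(\xi(z)-\xi(y^-))$. Then \eqref{mod} gives $|k|\le\omega\ell|k|^{1/3}$, that is, $|k|\le h$. From $F_\ell(z-k)\ge F_\ell(z)$ and $h=o(\ell)$ we get $S_\ell(z-k)\ge S_\ell(z)-o(\ell)$. Step 2 now yields $S_\ell(y^-)=S_\ell(z+k)\le S_\ell(z)+o(\ell)$. By Step 1,
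\[
P_\ell(y)\le P_\ell(y^-)+O(\ell^2)\le P_\ell(z)+o(\ell).
\]
On the other hand, $\log u(y)\ge\log u(z)+c\ell$, with $c>0$ independent of $\ell$. Hence $F_\ell(y)<F_\ell(z)$ for small $\ell$, contradicting the choice of $z$.

\smallskip
\textsl{Step 4. Conclusion.}
The function $v=\rho-\big((\mu-u)/c_0\big)^{3/4}$ equals $0$ on $\partial\Omega$ and $\rho$ on $M$. In $\Omega\setminus M$ it is of class $C^1$, and Step 3 gives
\[
|\nabla v|^4=\frac{|\nabla u|^4}{4(\mu-u)}\ge1 .
\]
By Lemma \ref{l:stad}, $\Omega$ is stadium-like.
\end{proof}

\end{document}
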